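# Tilting objects for graded Gorenstein singularities of dimensions two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenzing and de la Peña proved that the graded singularity category of a Fuchsian singularity of genus zero has a tilting object. We treat all two-dimensional graded Gorenstein rings $R$ over any field, without assuming that $R$ is reduced. A silting object exists if and only if $R_a=0$, where $a$ is the $a$-invariant. If $R$ is normal or $a\ge -1$, the same condition characterizes the existence of a tilting object, and the bound $-1$ is sharp. We also prove a criterion in dimension three. It settles the Lekili–Ueda tilting conjecture for invertible polynomials in four variables with non-negative $a$-invariant.

## 1. Introduction

### Setting

Let $k$ be a field. Let $G$ be an abelian group with a surjection $\delta:G\to\mathbb Z$ whose kernel is finite. The main case is $G=\mathbb Z$.

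Throughout, $R$ is a commutative $G$-graded Gorenstein $k$-algebra of Krull dimension $d\ge2$. It is generated by finitely many homogeneous elements whose degrees $g$ satisfy $\delta(g)>0$. Write $\mathfrak m$ for its graded maximal ideal. Define $a\in G$ by $\omega_R\cong R(a)$, and put $\alpha=\delta(a)$. Set
$$U=\operatorname{Spec}R\setminus\{\mathfrak m\},\qquad H=\operatorname{Spec}k[G],\qquad \mathcal X=[U/H].$$
The coarse space of $\mathcal X$ is $X=\operatorname{Proj}\bigoplus_n R_{nc}$, for any $c$ with $\delta(c)>0$. For $G=\mathbb Z$ it is $\operatorname{Proj}R$.

Let $\mathcal C(R)=\underline{\mathrm{CM}}^G_0R$ be the stable category of graded maximal Cohen–Macaulay modules that are locally free on $U$. By [Bu], it is the subcategory of
$$D^G_{\rm sg}(R)=D^b(\operatorname{mod}^GR)/K^b(\operatorname{proj}^GR)$$
consisting of the objects that are perfect on $U$. For an isolated singularity, such as a normal surface singularity, it is all of $D^G_{\rm sg}(R)$.

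An object $T$ of a triangulated category is *rigid* if $\operatorname{Hom}(T,T[n])=0$ for all $n>0$. It is *silting* if it is rigid and generates the category as a thick subcategory. It is *tilting* if in addition $\operatorname{Hom}(T,T[n])=0$ for $n<0$. A tilting object $T$ of $\mathcal C(R)$ gives an equivalence $\mathcal C(R)\simeq K^b(\operatorname{proj}\operatorname{End}T)$ [Ke].

### Previous results

The main theorem of Lenzing and de la Peña [LP, Theorem 1] concerns Fuchsian singularities of genus zero. In that case $k$ is algebraically closed, $R$ is normal, $d=2$, $G=\mathbb Z$, $a=1$ and $X=\mathbb P^1$. They construct a tilting object whose endomorphism ring is an extended canonical algebra. For the hypersurfaces among these rings, see also Kajiura–Saito–Takahashi [KST2].

Buchweitz, Iyama and Yamaura ask in general when $\mathcal C(R)$ has a tilting or silting object [BIY, Problem 1.1 and abstract]. They answer this in dimension one, and Yamaura [Ya] covers dimension zero. In dimension at least two, the existence results I know concern particular families. The main ones are:

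- simple and quotient singularities [KST1, IT];
- Brieskorn–Pham singularities and Geigle–Lenzing complete intersections [Ue, FU, KLM, HIMO];
- maximally graded invertible polynomials in three variables [Kr], of chain type [HO], or satisfying an additional Gorenstein hypothesis [FKK].

For standard graded isolated singularities, Gélinas [Gé] shows that a tilting object forces $H^{>0}(X,\mathcal O_X)=0$. In characteristic zero he classifies the complete intersections of this kind that have one.

Orlov's theorem [Or], combined with [GL] or [IU], gives full exceptional collections in many further cases. It does not show that they are strong.

### New results

**Theorem A.** *Let $d=2$.*

1. *$\mathcal C(R)$ has a silting object if and only if $R_a=0$, equivalently $H^1(X,\mathcal O_X)=0$.*
2. *Suppose that $R$ is normal or that $\alpha\ge-1$. Then $\mathcal C(R)$ has a tilting object if and only if $R_a=0$.*
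3. *For every $\ell\ge2$ there is a reduced $\mathbb Z$-graded $R$ with $a=-\ell$, hence $R_a=0$, such that $\mathcal C(R)$ has no tilting object.*

For example, let $f\in k[x,y,z]$ be any nonzero polynomial that is homogeneous of degree $h$ for positive integer weights $w_1,w_2,w_3$. Suppose $a=h-\sum w_i\ge-1$. Then $\mathcal C(k[x,y,z]/(f))$ has a tilting object exactly when $a$ is not a non-negative integer combination of the $w_i$.

The next theorem holds in every dimension and describes the endomorphism ring. For $\alpha\ge0$ put
$$I=\{g\in G:0\le\delta(g)<\alpha\},\qquad B=\operatorname{End}\Big(\bigoplus_{g\in I}R(-g)\Big).$$
Thus $B$ is a triangular matrix algebra with entries $R_{g-h}$. A *tilting sheaf* is a coherent sheaf that is a tilting object of the category $\operatorname{per}\mathcal X$ of perfect complexes.

**Theorem B.**

1. *If $\mathcal C(R)$ has a silting object, then $R_a=0$.*
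2. *Suppose that $\alpha\ge0$ and that $\mathcal X$ has a tilting sheaf $T$. After a twist we may assume $H^{>0}(\mathcal X,T(g))=0$ for all $g\in I$. Then $\mathcal C(R)$ has a tilting object with endomorphism algebra*
$$A=\begin{pmatrix}B&0\\ \bigoplus_{g\in I}H^0(\mathcal X,T(g))&\operatorname{End}T\end{pmatrix}.$$

**Corollary C.** *Let $k$ be algebraically closed and let $R$ be normal of dimension two. The following are equivalent:*

- *$D^G_{\rm sg}(R)$ has a tilting object;*
- *$D^G_{\rm sg}(R)$ has a full strong exceptional collection;*
- *$X\cong\mathbb P^1$.*

*Suppose these hold, $\alpha\ge0$, and the degrees occurring in $R$ generate $G$. Then $D^G_{\rm sg}(R)\simeq D^b(\operatorname{mod}A)$, with $A$ as in Theorem B and $\operatorname{End}T$ a canonical algebra.*

The theorem of Lenzing and de la Peña is the existence statement for $G=\mathbb Z$ and $a=1$; see §4.6.

In dimension three, call an irreducible curve in $X$ an *isotropy curve* if the stabilizer in $H$ over its general point is nontrivial.

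**Theorem D.** *Let $k=\mathbb C$, $d=3$ and $\alpha\ge0$. Suppose that $R$ has an isolated singularity, that the degrees occurring in $R$ generate $G$, and that the surface $X$ is rational. The following are equivalent:*

- *$D^G_{\rm sg}(R)$ has a tilting object;*
- *$D^G_{\rm sg}(R)$ has a silting object;*
- *every isotropy curve is rational.*

Lekili and Ueda [LU] conjectured that the category of maximally graded matrix factorizations of an invertible polynomial has a tilting object.

**Corollary E.** *This conjecture holds for all invertible polynomials in four variables whose weights have sum at most the degree.*

The new cases are the loops $x_1^{n_1}x_2+x_2^{n_2}x_3+x_3^{n_3}x_4+x_4^{n_4}x_1$ not covered by [FKK].

In dimension two, the only case I do not decide is the existence of a tilting object when $R$ is not normal and $\alpha\le-2$.

## 2. Preliminaries

The category $\operatorname{coh}\mathcal X$ is the quotient of $\operatorname{mod}^GR$ by the modules of finite length. We write $M\mapsto\widetilde M$ for the quotient functor, and $D$ for the $k$-dual.

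For $\pi:\mathcal X\to X$, the functor $\pi_*$ is exact and $\pi_*\mathcal O=\mathcal O_X$. For coherent $F$, the spaces $H^i(\mathcal X,F)=H^i(U,F)_0$ are finite-dimensional and vanish for $i\ge d$. Local duality gives
$$H^0(\mathcal X,\mathcal O(g))=R_g,\qquad H^{d-1}(\mathcal X,\mathcal O(g))=D(R_{a-g}).\tag{1}$$

The bundles $\mathcal O(g)$ generate $\operatorname{per}\mathcal X$. Indeed, resolve a perfect complex by finite sums of them. Since the cohomological dimension is finite, the complex is a summand of a sufficiently long truncation of this resolution.

We need Orlov's description of the singularity category [Or]; compare [BIY, §3]. We include the proof for our gradings.

Let $\mathcal D=D^b(\operatorname{mod}^GR)$ and $M^*=\mathbf R\mathrm{Hom}_R(M,R)$. Write $M_{\ge i}=\bigoplus_{\delta(g)\ge i}M_g$. Let $\mathcal D_{\ge i}$ consist of the complexes whose cohomology lies in internal degrees $g$ with $\delta(g)\ge i$.

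Sheafification $\mathcal D_{\ge\alpha}\to D^b(\operatorname{coh}\mathcal X)$ has the fully faithful right adjoint
$$\mathbf\Gamma F=\bigoplus_{\delta(g)\ge\alpha}\mathbf R\Gamma(\mathcal X,F(g)).$$
For $M\in\mathcal D$, the cone of $M_{\ge\alpha}\to\mathbf\Gamma\widetilde M$ is $\mathbf R\Gamma_{\mathfrak m}(M)_{\ge\alpha}[1]$. By local duality, $\mathbf R\Gamma_{\mathfrak m}(M)_g$ is dual to $(M^*)_{a-g}[d]$. Therefore
$$M_{\ge\alpha}\xrightarrow{\ \sim\ }\mathbf\Gamma\widetilde M\quad\Longleftrightarrow\quad M^*\in\mathcal D_{\ge1}.\tag{2}$$

Let $\mathcal W$ be the thick subcategory of those $M\in\mathcal D_{\ge0}$ that satisfy the conditions in (2) and have $\widetilde M$ perfect.

**Lemma 2.1** (Orlov). *The quotient functor induces an equivalence $\mathcal W\simeq\mathcal C(R)$.*

*Proof.* Let $\mathcal P_{<i}$ and $\mathcal P_{\ge i}$ be the thick subcategories generated by the $R(-g)$ with $\delta(g)<i$ and $\delta(g)\ge i$ respectively. In a minimal free resolution of $M\in\mathcal D$, the generators with $\delta<i$ span a bounded subcomplex. This gives a triangle
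$$P\to M\to M',\qquad P\in\mathcal P_{<i},\quad M'\in\mathcal D_{\ge i}.$$
If $M$ is perfect, then $M'\in\mathcal P_{\ge i}$.

Hence every object of $\mathcal C(R)$ is represented by some $M\in\mathcal D_{\ge0}$. Take the triangle $P\to M^*\to N$ for $i=1$ and dualize it to $N^*\to M\to P^*$. Since $P^*\in\mathcal P_{\ge0}$, we get $N^*\in\mathcal W$. This proves essential surjectivity.

Now let $M,N\in\mathcal W$. Then $\operatorname{Hom}(M,\mathcal P_{\ge0})=0=\operatorname{Hom}(\mathcal P_{<0},N)$. So every map from $M$ to a perfect complex $P$ factors through the component $P'\in\mathcal P_{<0}$ of $P$. Every composite $M\to P\to N$ therefore vanishes, which proves faithfulness.

For fullness, consider a fraction $s^{-1}f$. Here $f:M\to Z$, and there is a triangle $N\xrightarrow{s}Z\to P\to N[1]$ with $P$ perfect. The composite $M\to P$ factors through some $u:M\to P'$. The map $P'\to P$ lifts to $v:P'\to Z$. Then $f-vu=sf'$ for some $f':M\to N$, and $f'$ represents $s^{-1}f$. ∎

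If $\alpha\ge0$, then $\mathbf\Gamma$ embeds $\operatorname{per}\mathcal X$ in $\mathcal W$. If $\alpha<0$, then $M\cong\mathbf\Gamma\widetilde M$ for every $M\in\mathcal W$. In that case
$$\mathcal C(R)\simeq E^\perp:=\{F\in\operatorname{per}\mathcal X:\mathbf R\mathrm{Hom}(E,F)=0\},\qquad E=\bigoplus_{0<\delta(h)\le-\alpha}\mathcal O(h).\tag{3}$$

We also use two facts about a triangulated category with a silting object $T$ [AI, §2]. Put $\mathcal P=\operatorname{add}T$, and let $*$ denote extensions.

- **(S1)** Every object is a summand of an object of $\mathcal P[s]*\mathcal P[s+1]*\dots*\mathcal P[t]$ for some $s\le t$.
- **(S2)** The objects $M$ with $\operatorname{Hom}(T,M[n])=0$ for all $n>0$ are exactly those for which one can take $s=0$.

## 3. Proof of Theorem B

### 3.1. The obstruction

A perfect complex $F$ on a quasi-projective scheme $Z$ has trace maps
$$\operatorname{tr}:\operatorname{Hom}(F,F[n])\to H^n(Z,\mathcal O_Z);$$
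see [HL, §10.1]. For $F=\mathcal O_Z$ the trace is the identity. For $u:F\to F'$ and $v:F'\to F[n]$, it satisfies $\operatorname{tr}(vu)=\operatorname{tr}(u[n]v)$.

The next lemma is an elementary form of the familiar obstruction from negative Hochschild homology. It needs no assumption on smoothness or on the characteristic.

**Lemma 3.1.** *Let $\mathcal T$ be a triangulated category with a silting object, and let $\Theta:\mathcal T\to\operatorname{per}Z$ be exact. Then $\operatorname{tr}\Theta(f)=0$ for every $f:M\to M[n]$ with $n>0$.*

*Proof.* By (S1) and cyclicity of the trace, we may assume $M\in\mathcal P[s]*\dots*\mathcal P[t]$. Take a triangle $P[s]\to M\xrightarrow{u}M'$ with $P\in\mathcal P$ and $M'\in\mathcal P[s+1]*\dots*\mathcal P[t]$, where $M'=0$ if $s=t$.

Since $\operatorname{Hom}(P[s],M[n])=0$, we can write $f=vu$ with $v:M'\to M[n]$. Thus $\operatorname{tr}\Theta(f)=\operatorname{tr}\Theta(u[n]v)$. The right side vanishes by induction on $t-s$. ∎

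Suppose $R_a\ne0$. Then $\alpha\ge0$, and by (1) there is a nonzero class
$$\xi\in H^{d-1}(\mathcal X,\mathcal O)\subset H^{d-1}(U,\mathcal O_U).$$
Let $\Theta:\mathcal W\to\operatorname{per}U$ be restriction. The morphism $\mathbf\Gamma\xi:\mathbf\Gamma\mathcal O\to\mathbf\Gamma\mathcal O[d-1]$ has $\operatorname{tr}\Theta(\mathbf\Gamma\xi)=\xi\ne0$. So $\mathcal W$ has no silting object. This proves B(1).

### 3.2. The construction

Any twist of a tilting sheaf is a tilting sheaf. By Serre vanishing, a sufficiently positive twist satisfies the condition in B(2). For $g\in I$ put
$$P_g=R(-g)/R(-g)_{\ge\alpha}.$$
These modules lie in $\mathcal W$, because both sides of the map in (2) vanish. We claim that
$$\bigoplus_{g\in I}P_g\ \oplus\ \mathbf\Gamma T[1]$$
is a tilting object of $\mathcal W$.

An object of $\mathcal D_{\ge\alpha}$ has a free resolution generated in degrees with $\delta\ge\alpha$. Hence $\mathbf R\mathrm{Hom}(\mathcal D_{\ge\alpha},P_h)=0$. It follows that
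$$\mathbf R\mathrm{Hom}(\mathbf\Gamma T,P_h)=0,\qquad \mathbf R\mathrm{Hom}(P_g,P_h)=\mathbf R\mathrm{Hom}(R(-g),P_h)=R_{g-h}.$$

For $g\in I$ we have $\mathbf R\mathrm{Hom}(R(-g),\mathbf\Gamma T)=(\mathbf\Gamma T)_g=0$. The defining sequence of $P_g$ and adjunction then give
$$\mathbf R\mathrm{Hom}(P_g,\mathbf\Gamma T[1])=\mathbf R\mathrm{Hom}(R(-g)_{\ge\alpha},\mathbf\Gamma T)=\mathbf R\mathrm{Hom}(\mathcal O(-g),T)=H^0(\mathcal X,T(g)).$$

Finally, $\mathbf R\mathrm{Hom}(\mathbf\Gamma T,\mathbf\Gamma T)=\operatorname{End}T$. All four complexes are concentrated in degree zero. The identifications are natural in $R(-g)$ and $T$, so the endomorphism algebra is $A$.

It remains to prove generation. For $M\in\mathcal W$, we have $M_{\ge\alpha}\cong\mathbf\Gamma\widetilde M\in\operatorname{thick}(\mathbf\Gamma T)$. The cohomology of $M/M_{\ge\alpha}$ has finite length, with composition factors $k(-g)$ for $g\in I$. The kernel of $P_g\to k(-g)$ has only composition factors $k(-h)$ with $h\in I$ and $\delta(h)>\delta(g)$. By descending induction on $\delta(g)$, the $P_g$ generate all these simple modules. This proves B(2). ∎

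## 4. Dimension two

Let $d=2$. By (1), $R_a=0$ is equivalent to $H^1(X,\mathcal O_X)=0$. Theorem B(1) gives the necessity of this condition in A(1) and A(2).

### 4.1. Universal extensions

The following construction is due to Bongartz and Hille–Perling; see [HP].

**Lemma 4.1.** *Let $V_1,\dots,V_r$ be coherent sheaves on $\mathcal X$. Suppose $\operatorname{Ext}^{\ge2}(V_i,V_j)=0$ for all $i,j$, and $\operatorname{Ext}^1(V_i,V_j)=0$ for $i\le j$. Then $\operatorname{thick}(V_1,\dots,V_r)$ has a tilting object which is an iterated extension of the $V_i$ and has $V_1$ as a summand.*

*Proof.* By induction, let $T$ be such an object for $V_1,\dots,V_{r-1}$. A basis of $\operatorname{Ext}^1(V_r,T)$ defines an extension
$$0\to T^m\to W\to V_r\to0.$$
The map $\operatorname{Hom}(T^m,T)\to\operatorname{Ext}^1(V_r,T)$ is onto, so $\operatorname{Ext}^1(W,T)=0$.

We have $\operatorname{Ext}^1(T,V_r)=0=\operatorname{Ext}^1(V_r,V_r)$. This gives $\operatorname{Ext}^1(T,W)=0$ and $\operatorname{Ext}^1(W,V_r)=0$, and hence $\operatorname{Ext}^1(W,W)=0$. Higher Ext groups vanish by hypothesis, and negative ones vanish for sheaves. So $T\oplus W$ has the required properties. ∎

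Since $d=2$, the hypothesis on $\operatorname{Ext}^{\ge2}$ is automatic for vector bundles.

If $R$ is normal, it holds for all coherent sheaves, so $\operatorname{coh}\mathcal X$ is hereditary. Indeed, $U$ is then regular. The generic points of the support of $\mathcal Ext^q(F,F')$ are therefore primes of height at least $q$, and they are homogeneous for the $\mathbb Z$-grading given by $\delta$. So this sheaf vanishes for $q\ge2$ and has finite support in $X$ for $q=1$. The local-to-global spectral sequence gives the claim.

### 4.2. Tilting bundles, and the case $\alpha\ge0$

Choose a homogeneous system of parameters $x,y$ with a common degree $c\in G$. One exists by graded Noether normalization of a Veronese subring, after taking powers. The Koszul sequence
$$0\to\mathcal O\to\mathcal O(c)^2\to\mathcal O(2c)\to0$$
shows the following.

**(G)** If $g_1,\dots,g_s$ represent $G/\mathbb Zc$, then the bundles $\mathcal O(g_i)$ and $\mathcal O(g_i+c)$ generate $\operatorname{per}\mathcal X$. In particular, for any integer $m$, so do the $\mathcal O(g)$ with $m<\delta(g)\le m+2\delta(c)$.

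**Proposition 4.2.** *If $R_a=0$, then $\mathcal X$ has a tilting bundle.*

*Proof.* Since $x$ is a nonzerodivisor and $xR_{a-c}\subset R_a$, we also have $R_{a-c}=0$. Choose the representatives so that $\delta(g_j)-\delta(g_i)>\alpha+\delta(c)$ for all $i<j$. By (1),
$$\operatorname{Ext}^1(\mathcal O(g),\mathcal O(h))=D(R_{a+g-h}).$$
So Lemma 4.1 applies to the sequence
$$\mathcal O(g_1),\ \mathcal O(g_1+c),\ \mathcal O(g_2),\ \mathcal O(g_2+c),\ \dots,\ \mathcal O(g_s+c).$$
This sequence generates by (G). ∎

Together with Theorem B, this proves A(1) and A(2) for $\alpha\ge0$.

### 4.3. Silting objects for $\alpha<0$

Put $\ell=-\alpha>0$, and use the equivalence (3). By (1),
$$\operatorname{Ext}^1(\mathcal O(g),\mathcal O(h))=0\quad\text{whenever }\delta(g)-\delta(h)<\ell.\tag{4}$$
In particular $E$ is rigid. The algebra $\operatorname{End}E$ is triangular with diagonal entries $k$, so it has finite global dimension. Each $F\in\operatorname{per}\mathcal X$ therefore lies in a triangle
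$$Q_F\to F\to\overline F,\qquad Q_F=\mathbf R\mathrm{Hom}(E,F)\otimes^{\mathbf L}_{\operatorname{End}E}E\in\operatorname{thick}E,\quad \overline F\in E^\perp.$$
The exact functor $F\mapsto\overline F$ is left adjoint to the inclusion of $E^\perp$. It kills $E$ and sends a set of generators of $\operatorname{per}\mathcal X$ to a set of generators of $E^\perp$.

Apply Lemma 4.1 to $E$ followed by the $\mathcal O(g)$ with $\ell<\delta(g)\le\ell+2\delta(c)$, ordered by non-decreasing $\delta$. By (4) and (G), we obtain a tilting bundle $E\oplus V$.

The complex $Q_V$ is a bounded complex in $\operatorname{add}E$ concentrated in degrees $\le0$. For $n>0$ there is an exact sequence
$$\operatorname{Hom}(V,V[n])\to\operatorname{Hom}(V,\overline V[n])\to\operatorname{Hom}(V,Q_V[n+1]).$$
Its outer terms vanish, and its middle term is $\operatorname{Hom}(\overline V,\overline V[n])$. Thus $\overline V$ is silting in $E^\perp$. This is an instance of silting reduction [AI], and it completes the proof of A(1).

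### 4.4. Tilting objects for $\alpha<0$

*Suppose $R$ is normal.* Since $\operatorname{coh}\mathcal X$ is hereditary, $\overline V\cong\bigoplus_iV_i[i]$ for sheaves $V_i\in E^\perp$. Rigidity of $\overline V$ gives $\operatorname{Ext}^1(V_i,V_j)=0$ for $i\ge j$. Lemma 4.1, applied in order of decreasing $i$, gives a tilting object of $E^\perp$.

*Suppose $\alpha=-1$.* Then $\operatorname{End}E$ is a product of copies of $k$. List the $\mathcal O(g)$ with $-2\delta(c)<\delta(g)\le0$ as $L_1,\dots,L_r$, ordered by non-decreasing $\delta$. Since $\operatorname{Hom}(E,L_i)=0$, the object $\overline L_i$ is a vector bundle, given by an extension
$$0\to L_i\to\overline L_i\to E_i\to0,\qquad E_i\in\operatorname{add}E.$$
For $i\le j$, (4) gives $\operatorname{Ext}^1(L_i,L_j)=0=\operatorname{Ext}^1(L_i,E)$. Hence
$$\operatorname{Ext}^1(\overline L_i,\overline L_j)=\operatorname{Ext}^1(L_i,\overline L_j)=0.$$
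The $\overline L_i$ generate $E^\perp$ by (G), so Lemma 4.1 gives a tilting object. This completes the proof of A(2).

### 4.5. Sharpness

Let $R=k[x,y,z]/(yz)$, with $\deg x=\ell\ge2$ and $\deg y=\deg z=1$. Then $a=-\ell$. The category $\mathcal C(R)$ is nonzero, since it contains the residue field, which is not perfect.

By graded Auslander–Reiten duality (see [IT, BIY]), $\mathcal C(R)$ has the Serre functor $\nu=(a)[d-1]=(-\ell)[1]$. By periodicity over hypersurfaces [Ei], $M(2)\cong M[2]$ for every $M$. Thus $\nu^2M\cong M[2-2\ell]$.

Suppose $T$ is tilting. Then $\operatorname{Hom}(T,\nu T[n])=D\operatorname{Hom}(T,T[-n])=0$ for $n>0$. So $\nu T$ lies in the class described in (S2), and therefore $\nu$ preserves that class. Since $2\ell-2>0$, we get
$$\operatorname{End}T\cong\operatorname{Hom}(T,\nu^2T[2\ell-2])=0.$$
This contradiction proves A(3). ∎

### 4.6. Proof of Corollary C

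Here $X$ is a smooth connected projective curve. By Theorem A, a tilting object exists if and only if $X\cong\mathbb P^1$. The sum of a full strong exceptional collection is a tilting object.

For the remaining implication we use a result of Happel and Ringel [HR, §4]. In a hereditary abelian category with finite-dimensional Hom and Ext over an algebraically closed field, the distinct indecomposable summands of a rigid object can be ordered to form an exceptional sequence.

If $\alpha<0$, apply this to the sheaf constructed in §4.4. If $\alpha\ge0$, apply it to the tilting bundle $T$. Then list the $P_g$ by non-increasing $\delta(g)$, followed by the summands of $\mathbf\Gamma T[1]$. By §3.2, this is a full strong exceptional collection.

Now suppose that the degrees occurring in $R$ generate $G$. Then $\operatorname{coh}\mathcal X$ is connected, because nonzero maps link all the $\mathcal O(g)$, and every nonzero sheaf receives a nonzero map from one of them. It has no nonzero projective object. Indeed, a projective $F$ would be a summand of sums of $\mathcal O(g)$ with $\delta(g)$ arbitrarily negative, whereas $\operatorname{Hom}(F,\mathcal O(g))=0$ for $\delta(g)\ll0$.

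By Lenzing's theorem [Le], a connected, Ext-finite, hereditary noetherian category with a tilting object and no nonzero projectives is the category of coherent sheaves on a weighted projective line. By [GL], we may therefore choose $T$ with $\operatorname{End}T$ a canonical algebra. The algebra $A$ then has finite global dimension. ∎

For a Fuchsian singularity of genus zero, $I=\{0\}$ and $B=k$. The canonical tilting bundle $T$ has $\mathcal O$ as a summand. So $H^1(T)=0$, no twist is needed, and $H^0(T)$ is an indecomposable projective module over $\operatorname{End}T$. Hence $A$ is an extended canonical algebra, and we recover [LP, Theorem 1].

## 5. Dimension three

Assume the hypotheses of Theorem D. Then $\mathcal X$ is a smooth Deligne–Mumford surface with trivial generic stabilizer. Étale locally on $X$, it is the quotient stack of $\mathbb A^2$ by a finite diagonal group. There are finitely many isotropy curves.

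Let $C$ be an isotropy curve, let $\Delta\subset\mathcal X$ be its reduced preimage, and let $H_C\subset H$ be its generic stabilizer. Since $H$ is abelian, $H_C$ fixes the whole preimage of $C$ in $U$. In a local chart it cannot fix both axes, so $\Delta$ is locally a single coordinate axis. Thus $\Delta$ and $C$ are smooth. The group $H_C$ is cyclic of some order $e\ge2$, and it acts faithfully on the fibres of $\mathcal O(\Delta)|_\Delta$.

### 5.1. Necessity

Suppose $\mathcal W$ has a silting object. Let $i:\Delta\to\mathcal X$ be the inclusion and $\varpi:\Delta\to C$ the projection. Define
$$\Theta:\mathcal W\to\operatorname{per}C,\qquad \Theta(M)=\varpi_*\mathbf Li^*\widetilde M.$$
The cone of the counit $\mathbf Li^*i_*\mathcal O_\Delta\to\mathcal O_\Delta$ is $\mathcal O(-\Delta)|_\Delta[2]$. It is killed by $\varpi_*$, because $H_C$ acts nontrivially on its fibres.

Let $\xi\in H^1(C,\mathcal O_C)$. By naturality of the counit, $\Theta(\mathbf\Gamma i_*\varpi^*\xi)$ is identified with $\xi:\mathcal O_C\to\mathcal O_C[1]$. Lemma 3.1 gives $\xi=0$. Hence $C$ is rational.

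### 5.2. Good pairs

Now assume that all isotropy curves are rational. By Theorem B, it suffices to construct a tilting sheaf on $\mathcal X$.

We work in $D(\operatorname{Qcoh}\mathcal X)$, and right orthogonals are taken there. This category is compactly generated by the $\mathcal O(g)$, and its compact objects form $\operatorname{per}\mathcal X=D^b(\operatorname{coh}\mathcal X)$. So a coherent sheaf $V$ generates $\operatorname{per}\mathcal X$ if and only if $V^\perp=0$ [Ne].

Call $(V,\mathcal S)$ a *good pair* if:

- $V$ is a rigid coherent sheaf;
- $\mathcal S\subset\operatorname{Qcoh}\mathcal X$ is a Serre subcategory with $\pi_*\mathcal S=0$;
- $V^\perp$ consists exactly of the complexes whose cohomology sheaves all lie in $\mathcal S$.

We construct one good pair and then shrink $\mathcal S$ to zero.

Sheaves in $\mathcal S$ vanish where $\pi$ is an isomorphism, so their support has dimension at most one. For a vector bundle $W$ and $F\in V^\perp$, the hypercohomology spectral sequence therefore gives exact sequences
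$$0\to\operatorname{Ext}^1(W,\mathcal H^{n-1}F)\to\operatorname{Hom}(W,F[n])\to\operatorname{Hom}(W,\mathcal H^nF)\to0.\tag{5}$$

**Lemma 5.1.** *A good pair exists.*

*Proof.* Let $Y\to X$ be the minimal resolution. Let $\pi':\mathcal X'\to X$ be the canonical stack, that is, the smooth stack with coarse space $X$ and trivial stabilizers in codimension one. Put $\mathcal Z=(Y\times_X\mathcal X')_{\rm red}$, with projections $p$ and $q$, and define
$$\Phi=\mathbf Rq_*\mathbf Lp^*:D^b(\operatorname{coh}Y)\to D^b(\operatorname{coh}\mathcal X').$$

In a local model $X=\mathbb A^2/K$ with $K$ small, $\mathcal Z$ is given by the universal family over the $K$-Hilbert scheme $Y$. That family is reduced, because it is finite and flat over $Y$ and generically reduced. In this model, $\Phi$ is fully faithful, and its image is generated by the bundles $\mathcal O\otimes\rho$ for the *special* representations $\rho$ of $K$ [IU, §1 and Proposition 1.1]. The trivial representation is special.

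Both statements persist on affine étale charts. Indeed, $\Phi$ commutes with flat base change, and generators pull back to generators under affine morphisms. Full faithfulness can be checked locally on $X$, so $\Phi$ is fully faithful globally.

The smooth projective rational surface $Y$ has a tilting bundle $T_Y$ [HP, Theorem 1.1]. The pullback under $p$ of an ample bundle is $q$-ample. So, after a sufficiently ample twist of $T_Y$, the object $V'=\Phi(T_Y)$ is a sheaf. It is rigid.

By the projection formula, $\operatorname{thick}V'$ is stable under tensoring with line bundles from $X$. Hence
$$F\in V'^\perp\iff\pi'_*\mathbf R\mathcal Hom(V',F)=0.$$
On each chart, $V'$ generates the same thick subcategory as the special bundles $\mathcal O\otimes\rho$. So $V'^\perp$ is the common kernel of the functors $F\mapsto\pi'_*(F\otimes\rho^\vee)$ on the charts. These functors are exact on sheaves, and they include $\pi'_*$.

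Finally, $\pi$ factors through a map $r:\mathcal X\to\mathcal X'$ [FMN, §4]. Locally, $r$ divides by the subgroup generated by pseudo-reflections. Thus $r$ is flat, $r_*$ is exact, and $r_*\mathcal O=\mathcal O$. It follows that $V=r^*V'$ is a rigid sheaf, with $V^\perp=\{F:r_*F\in V'^\perp\}$. Take $\mathcal S$ to be the category of sheaves in $V^\perp$. ∎

The next lemma replaces Lemma 4.1 when $\operatorname{Ext}^2$ does not vanish.

**Lemma 5.2.** *Let $(V,\mathcal S)$ be a good pair, and let $W$ be a vector bundle such that:*

1. *$\operatorname{Ext}^{>0}(W,V)=0$;*
2. *$\operatorname{Ext}^1(W,F)=0$ for every quotient $F$ of $W$ that lies in $\mathcal S$.*

*Then there is a coherent sheaf $W'$ such that $V\oplus W'$ is rigid and $\operatorname{thick}(V,W')=\operatorname{thick}(V,W)$.*

*Proof.* Represent $P=\mathbf R\mathrm{Hom}(V,W)\otimes^{\mathbf L}_{\operatorname{End}V}V$ by a bounded-above complex in $\operatorname{add}V$. Since $V$ is a compact rigid sheaf, the evaluation triangle $P\to W\to\overline W$ has $\overline W\in V^\perp$. Moreover,
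$$\operatorname{Hom}(\overline W,Z)\cong\operatorname{Hom}(W,Z)\quad\text{for all }Z\in V^\perp.\tag{6}$$

Since the pair is good, $\tau_{>0}\overline W\in V^\perp$. There are no nonzero maps from the sheaf $W$ to this object. By (6), the map $\overline W\to\tau_{>0}\overline W$ is zero, so $\tau_{>0}\overline W=0$.

Likewise $Z=\operatorname{coker}(W\to\mathcal H^0\overline W)$ lies in $\mathcal S$. By (6), the natural map $\overline W\to Z$ is zero, so $Z=0$. Thus $\mathcal H^0\overline W$ is a quotient of $W$, and $\mathcal H^iP=0$ for all $i>0$.

The brutal truncation $P^{\ge1}$ is therefore quasi-isomorphic to $Q[-1]$, where $Q=\ker(P^1\to P^2)$. Let $W'$ be the cone of $P^{\ge1}\to W$. It is an extension of $Q$ by $W$, so it is a sheaf. Since $P^{\ge1}$ is bounded, $\operatorname{thick}(V,W')=\operatorname{thick}(V,W)$. The octahedral axiom gives a triangle
$$P^{\le0}\to W'\to\overline W.\tag{7}$$

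Let $n>0$. We check three vanishings.

- *$\operatorname{Ext}^n(W',V)=0$.* The sheaf $Q$ is quasi-isomorphic to a bounded complex in $\operatorname{add}V$ in degrees $\ge0$. So $\operatorname{Ext}^n(Q,V)=0$. Now use hypothesis 1.

- *$\operatorname{Ext}^n(V,W')=0$.* By (7), this group equals $\operatorname{Hom}(V,P^{\le0}[n])$. That vanishes because $V$ is rigid and compact.

- *$\operatorname{Ext}^n(W',W')=0$.* The first vanishing and compactness of $W'$ give $\operatorname{Hom}(W',P^{\le0}[n])=0$. Since $\overline W\in V^\perp$, we have $\operatorname{Hom}(W',\overline W[n])=\operatorname{Hom}(W,\overline W[n])$. By (5), this is zero for $n\ge2$. For $n=1$ it is $\operatorname{Ext}^1(W,\mathcal H^0\overline W)$, which vanishes by hypothesis 2. Now use (7). ∎

### 5.3. Removing the isotropy curves

Fix an isotropy curve $C\cong\mathbb P^1$, with $\Delta$ and $e$ as above. Choose a very ample line bundle $\mathcal L$ on $X$ such that $H^0(X,\mathcal L)\to H^0(C,\mathcal L|_C)$ is onto. Put
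$$N=\mathcal O_X\oplus\ker\big(H^0(X,\mathcal L)\otimes\mathcal O_X\to\mathcal L\big).$$
Then $N|_C\cong\mathcal O^{u}\oplus\mathcal O(-1)^{v}$ with $u,v>0$. This is a tilting bundle on $C$.

For a sheaf $F$ on $\mathcal X$, write $F_j=\pi_*(F(-j\Delta))$. Suppose $(V,\mathcal S)$ is a good pair with $F_{j-1}=0$ for all $F\in\mathcal S$. For $j=1$ this holds by definition. We claim that there is a good pair with Serre subcategory
$$\mathcal S'=\{F\in\mathcal S:F_j=0\}.$$

Let $F\in\mathcal S$. Since $F_{j-1}=0$, the sheaf $F_j$ is the direct image of the kernel of $F(-j\Delta)\to F(-(j-1)\Delta)$. This kernel is killed by the ideal of $\Delta$. So $F_j$ is an $\mathcal O_C$-module.

Put $W=\pi^*(N\otimes\mathcal L^{-n})(j\Delta)$, with $n$ so large that $\operatorname{Ext}^{>0}(W,V)=0$. Let $N'=(N\otimes\mathcal L^{-n})|_C$. For $F\in\mathcal S$ we have
$$\operatorname{Ext}^i(W,F)=\operatorname{Ext}^i_C(N',F_j).\tag{8}$$
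If $F$ is a quotient of $W$, then $F_j$ is a quotient of $N'$. So $\operatorname{Ext}^1(W,F)$ is a quotient of $\operatorname{Ext}^1_C(N',N')=0$. Thus Lemma 5.2 applies and gives a sheaf $W'$.

Since $N'$ is tilting, the groups (8) all vanish exactly when $F_j=0$. By (5), the pair $(V\oplus W',\mathcal S')$ is good. This proves the claim.

Apply the claim for $j=1,\dots,e-1$, and do this for each isotropy curve in turn. The bundles $\mathcal O(j\Delta)$ with $0\le j<e$ realize all characters of $H_C$. So the sheaves in the resulting $\mathcal S$ vanish near every point of $C$ whose stabilizer is exactly $H_C$. We obtain a good pair $(V,\mathcal S)$ in which all sheaves of $\mathcal S$ are supported over a fixed finite subset of $X$.

### 5.4. Removing the remaining points

Let $c$ be the common degree of a homogeneous system of parameters, so that $\mathcal O(c)$ is pulled back from $X$. Choose representatives $g_i$ of $G/\mathbb Zc$ so negative that $W=\bigoplus_i\mathcal O(g_i)$ satisfies $\operatorname{Ext}^{>0}(W,V)=0$.

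Let $F\in\mathcal S$. Its support is finite, so $\operatorname{Ext}^1(W,F)=0$. If also $\operatorname{Hom}(W,F)=0$, then $\pi_*(F(-g_i))=0$ for all $i$. This gives $\pi_*(F(g))=0$ for all $g\in G$, and hence $F=0$.

Lemma 5.2 and (5) now give a rigid sheaf $V\oplus W'$ whose right orthogonal is zero. It is a tilting sheaf on $\mathcal X$. Theorem B(2) completes the proof of Theorem D. ∎

### 5.5. Proof of Corollary E

Let $w=m_1+m_2+m_3+m_4\in\mathbb C[x_1,\dots,x_4]$ be invertible. This means that the $m_i$ are monomials with linearly independent exponent vectors, that $w$ is homogeneous for positive weights, and that the origin is an isolated critical point.

The maximal grading group $G$ is $\mathbb Z^4$ modulo the differences of the exponent vectors. The category of $G$-graded matrix factorizations of $w$ is $D^G_{\rm sg}(R)$ for $R=\mathbb C[x_1,\dots,x_4]/(w)$ [Ei, Or]. The hypothesis on the weights says that $\alpha\ge0$. We check the two rationality conditions in Theorem D.

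The group $H$ acts freely on $(\mathbb C^*)^4$. The quotient is a torus with coordinates $u_i=m_i/m_4$ for $i=1,2,3$. So $X$ has the open subset $\{u_1+u_2+u_3+1=0\}$ and is rational.

An isotropy curve $C$ lies generically in a torus $S=(\mathbb C^*)^J/H$ of dimension $|J|-1$. Here $J$ is the set of coordinates that are generically nonzero over $C$, and $|J|\in\{2,3\}$. If $|J|=2$, then $C$ is birational to $S$ and so is rational.

Suppose $|J|=3$. Then $X\cap S$ is defined by the sum of those $m_i$ that involve only the variables in $J$. By linear independence there are at most three of them. There are at least two, because $w$ is irreducible and $X\cap S$ is nonempty.

The ratios of these monomials to one of them are part of a basis of the character lattice of $(\mathbb C^*)^4/H$. They are therefore part of a basis of the character lattice of $S$. In suitable coordinates on $S$, the curve $X\cap S$ is $\{v_1+1=0\}$ or $\{v_1+v_2+1=0\}$. Both are rational, so Theorem D applies. ∎
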